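# Optimal investment with counterparty risk and general utility: a regularization approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study utility maximization in an incomplete market driven by stochastic factors, where defaults make stock prices jump and change the subsequent dynamics. The utility function is concave and $C^1$, with power-like behavior at zero and infinity. It need not have a second derivative or be strictly concave. When the noise is nondegenerate and risk is rewarded, we prove that the before-default and after-default value functions are $C^\infty$ and strictly concave in wealth at all times before the horizon. They solve the recursive Bellman system classically, and an optimal strategy is given by a smooth feedback. The theorem includes Merton's default-free problem with unhedgeable factors. The proof combines gradient estimates of mean-curvature-flow type near the horizon with a propagation of smoothness that needs no ellipticity.

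## 1 Introduction

When a counterparty fails, the stocks exposed to it lose part of their value, and the surviving market has new dynamics. Jiao and Pham [7] showed that optimal investment in such a market splits into an after-default and a before-default problem. They formulate it for a general $C^1$ utility, and solve the after-default part in that generality because their after-default market is complete. They solve the before-default part for constant relative risk aversion only.

For other preferences, dynamic programming suggests a feedback built from second derivatives of the value function. It is far from clear that these derivatives exist. The utility may have none, and the Bellman equation is fully nonlinear, has unbounded controls, and degenerates wherever the optimal position vanishes.

Most later work removes the wealth variable by homogeneity. This is done for exponential utility in [6] and for power utility in [2], as it was without default in [17]. For general utility and contagion, Jia, Pistorius and Zheng [5] obtain a viscosity solution, and their verification theorem assumes a classical one. The difficulty is already present for one stock and one unhedgeable factor. Regularity in that model is raised as an open problem by Zariphopoulou [18], and Nadtochiy and Zariphopoulou [16] work with viscosity solutions of the equation for the marginal value.

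The closest regularity results are of two kinds. Kramkov and Sîrbu [9], Fromm and Imkeller [4] and, for linear-convex control, Li and Yu [13] assume bounds on the curvature of the terminal criterion and transmit regularity to earlier times. Bian, Miao and Zheng [1] obtain a smooth value function from a nonsmooth utility, but with deterministic coefficients, for which the dual equation is linear.

We show that the market itself creates infinite smoothness, even with unhedgeable factors and defaults, when neither the primal nor the dual equation is linear. There are two ideas.

* Near the horizon, we bound the indirect risk aversion by a maximum principle argument modeled on the gradient estimates of Korevaar [8] and Ecker and Huisken [3]. The bound is only $\exp(o(1)/(T-t))$. An entropy inequality shows that this is just enough to prevent the hedging demand from cancelling the myopic demand. The equation is therefore nondegenerate in a terminal layer.
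* Before that layer the equation may degenerate. However, the derivatives of the optimal diffusion coefficient involve only derivatives taken along that diffusion. This allows Bernstein estimates of every order.

Section 2 describes the model. Section 3 states the main theorem and reduces it to a recursive system for marginal values. Section 4 solves this system and gives examples.

## 2 A factor model for counterparty risk

There are a bond equal to one, $m$ stocks, a factor $Y\in\mathbb R^{d'}$, and $n\ge0$ names that may default. A *state* is the set $I\subset\{1,\dots,n\}$ of defaulted names. Sums over $j$ always run over the surviving names.

Start at time $t\le T$ in state $I$. Under a reference probability $\mathbb P^0$, let $B$ be a $d$-dimensional Brownian motion, and let $\tau_j-t$, $j\notin I$, be independent unit exponential variables, independent of $B$. Put $N^j_s=1_{\tau_j\le s}$, let $I_s$ be the current state, and let $\mathbb G$ be the progressive enlargement of the Brownian filtration by the $\tau_j$. The factor and the vector of stock returns follow
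$$dY_s=b\,ds+a\,dB_s,\qquad \frac{dS_s}{S_{s-}}=\mu\,ds+\sigma\,dB_s-\sum_j\gamma_j\,dN^j_s .$$
The coefficients $b,a,\mu,\sigma$ and the intensities $h_j>0$ are functions of $(s,Y_s,I_{s-})$. The loss vectors $\gamma_j\in(-\infty,1)^m$ depend only on the state. The historical probability is $d\mathbb P=L\,d\mathbb P^0$, where
$$L=\prod_{\tau_j\le T}h_j(\tau_j,Y_{\tau_j},I_{\tau_j-})\,\exp\int_t^T\sum_j(1-h_j)\,ds .$$
Under $\mathbb P$, $B$ is a $\mathbb G$-Brownian motion and name $j$ defaults with intensity $h_j$.

We write $C_b^\infty$ for bounded functions with bounded derivatives of all orders. Our assumptions on the market are the following, for some $\kappa>0$.

**(A1)** In each state, $b,a,\mu,\sigma,\log h_j\in C_b^\infty(\mathbb R\times\mathbb R^{d'})$ and $\sigma\sigma^\top\ge\kappa\,\mathrm{Id}$.

**(A2)** $|\sigma^\top\pi+a^\top z|^2\ge\kappa(|\pi|^2+|z|^2)$ for all $\pi\in\mathbb R^m$, $z\in\mathbb R^{d'}$.

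**(A3)** Each state is of one of two types, with the inequalities holding for all $(t,y)$:

* (a) the distance from $\mu$ to the cone $\{\sum_jz_j\gamma_j:z_j\ge0\}$ is at least $\kappa$;
* (b) $m=1$, exactly one name $j$ survives, $\gamma_j>0$, $\mu\ge\kappa$ and $|\mu-h_j\gamma_j|\ge\kappa$.

**Remark 2.1** Type (a) means that some portfolio which loses nothing at defaults has a positive drift. When no name survives, it reads $|\mu|\ge\kappa$. Type (b) is the before-default situation of [7], where the only stock is exposed to the counterparty. In both cases $|\mu-\sum_jh_j\gamma_j|\ge\kappa$.

A predictable vector $\pi$ of proportions of wealth is admissible if $\int_t^T|\pi_s|^2ds<\infty$ and $\pi\cdot\gamma_j<1$ for every surviving $j$. Wealth solves $dX=X_-\,\pi\cdot dS/S_-$ with $X_t=x>0$. Set
$$\lambda=\sigma^\top(\sigma\sigma^\top)^{-1}\Big(\mu-\sum_jh_j\gamma_j\Big),\qquad H^0=\mathcal E\Big(-\int_t^\cdot\lambda\cdot dB\Big).$$
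Then $H^0X$ is a local martingale. Since $\lambda$ is bounded, Hölder's inequality gives
$$\mathbb E[X_s^r]\le C_r\,x^r,\qquad 0<r<1,\quad t\le s\le T.\tag{2.1}$$

## 3 Reduction of the utility maximization problem

We make the following assumption on preferences.

**(U)** $U$ is concave and $C^1$ on $(0,\infty)$, with $U'>0$. The function $\psi(\xi)=\log U'(e^\xi)$ is uniformly continuous, and for some $\xi_0>0$ we have $\psi(\xi+\xi_0)\le\psi(\xi)-1$ for all $\xi$.

The conditions on $\psi$ restrict only the tails of $U$, and are close to the power-type bounds in [10]. They hold if $U'$ is regularly varying with negative indices at $0$ and $\infty$. They also hold if the relative risk aversion lies between two positive constants outside a compact subset of $(0,\infty)$.

Let $V^I(t,x,y)=\sup_\pi\mathbb E[U(X_T)]$. In this Markovian setting the decomposition of [7] takes the form of the recursive system
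$$\begin{aligned}&V^I_t+b\cdot V^I_y+\tfrac12\mathrm{tr}(aa^\top V^I_{yy})+\sup_{\pi\cdot\gamma_j<1}\Big\{x\,\pi\cdot(\mu V^I_x+\sigma a^\top V^I_{xy})+\tfrac12x^2|\sigma^\top\pi|^2V^I_{xx}\\&\hspace{4cm}+\sum_jh_j\big[V^{I\cup\{j\}}(t,x(1-\pi\cdot\gamma_j),y)-V^I\big]\Big\}=0 .\end{aligned}\tag{3.1}$$

**Theorem 3.1** *Assume (A1)–(A3) and (U). In every state the following hold.*

1. *$V^I$ is $C^\infty$ on $[0,T)\times(0,\infty)\times\mathbb R^{d'}$, solves (3.1), and is continuous up to $T$ with $V^I(T,x,y)=U(x)$.*
2. *On $[0,T']$, for each $T'<T$, the risk aversion $-xV^I_{xx}/V^I_x$ lies between two positive constants. The maximizer $\hat\pi^I$ in (3.1) is unique, and is $C_b^\infty$ there as a function of $(t,\log x,y)$.*
3. *As $t\uparrow T$, $V^I_x/U'\to1$ and $V^I_{xy}/V^I_x\to0$, uniformly in $(x,y)$. Moreover $|\hat\pi^I|\le C(T-t)^{-1/2}$.*
4. *The wealth equation with feedback $\hat\pi$ has a unique strong solution. The resulting strategy is admissible and optimal.*

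We first rewrite (3.1). Average $\psi$ over windows of length $\xi_0$ and then mollify at a large scale. This gives a smooth function $\bar\psi$ with $\bar\psi'\in C_b^\infty$, and constants $0<c_1<1$ and $c_2$, such that
$$\sup|\psi-\bar\psi|<\infty,\qquad c_1\le-\bar\psi'\le c_2,\qquad|\bar\psi''|\le c_1/2 .$$

As in [16], we work with the marginal value. Our unknown is $u^I(t,p)=\log V^I_x(t,e^\xi,y)$, where $p=(\xi,y)$. We usually omit $I$, and $D$ denotes differentiation in $p$. Given a feedback $\pi$, put
$$w=-u_\xi,\qquad q=u_y,\qquad\alpha=\sigma^\top\pi,\qquad\nabla F=F_\xi\,\alpha+a^\top F_y,\qquad Z=\nabla u .$$
Thus $\nabla_iF=A_i\cdot DF$, where $A_i=(\alpha_i,a_i)$ and $a_i$ is the $i$-th column of $a$. Between defaults, the generator is
$$\mathcal LF=F_t+\beta\cdot DF+\tfrac12\sum_iD^2F[A_i,A_i],\qquad\beta=(\pi\cdot\mu-\tfrac12|\alpha|^2,\,b).$$
A superscript $j$ on $u$ or its derivatives means evaluation in state $I\cup\{j\}$ at $(t,\xi+\log(1-\pi\cdot\gamma_j),y)$. We also put
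$$\hat h_j=h_je^{u^j-u},\qquad\tilde h_j=\hat h_j(1-\pi\cdot\gamma_j),\qquad\tilde\gamma_j=\frac{\gamma_j}{1-\pi\cdot\gamma_j}.$$
The marginal system is
$$\mathcal Lu+\tfrac12|Z|^2+\sum_j(\hat h_j-h_j)=0,\tag{3.2}$$
where $\pi$ is determined by the first-order condition
$$\mu+\sigma Z=\sum_j\hat h_j\gamma_j.\tag{3.3}$$

**Lemma 3.1** *Assume (A1). Suppose the functions $u^{I\cup\{j\}}$ are smooth, decreasing in $\xi$, and within $K$ of $\bar\psi$. If $|u-\bar\psi|\le K$, $|q|\le K$ and $w>0$, then (3.3) has a unique solution $\pi$ with all $\pi\cdot\gamma_j<1$. It is smooth in $(t,p,u,Du)$, and*
$$w|\pi|+|Z|+\sum_j\Big(\hat h_j+\frac1{1-\pi\cdot\gamma_j}\Big)\le C,\tag{3.4}$$
*where $C$ depends only on $K$, $\bar\psi$ and the market.*

**Proof.** The map $\Phi(\pi)=\mu+\sigma a^\top q-w\sigma\sigma^\top\pi-\sum_j\hat h_j\gamma_j$ has Jacobian $-M$, where
$$M=w\sigma\sigma^\top+\sum_j\tilde h_jw^j\,\tilde\gamma_j\tilde\gamma_j^\top\ge\kappa w\,\mathrm{Id}.$$
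So $\Phi$ is the gradient of a strictly concave function. Let $J=\{j:\pi\cdot\gamma_j>0\}$. We have $\hat h_j\le C$ for $j\notin J$, and $\hat h_j\ge c(1-\pi\cdot\gamma_j)^{-c_1}$ for $j\in J$. Hence
$$\pi\cdot\Phi(\pi)\le C|\pi|-\kappa w|\pi|^2-\sum_{j\in J}\hat h_j\,\pi\cdot\gamma_j .$$
This is negative for large $\pi$ and near the boundary of the domain. The concave function therefore has a unique interior maximum, which is smooth by the implicit function theorem.

At that point the same inequality gives $w|\pi|\le C$. Thus $Z$ and $\sum_{j\in J}\hat h_j\gamma_j$ are bounded. The vectors $(\gamma_j)_{j\in J}$ lie in an open half-space, and there are finitely many sets $J$. So each $\hat h_j$ is bounded, and (3.4) follows. □

We shall need terminal conditions that depend on the factor and the state. A *smooth datum* is a family $\Psi^I(\xi,y)$ with $\Psi^I-\bar\psi\in C_b^\infty$ and $-\Psi^I_\xi\ge c_0>0$. It corresponds to the terminal utility
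$$g^I(\xi,y)=\int_0^\xi e^{z+\Psi^I(z,y)}dz,$$
which is concave in $x=e^\xi$. A *regular solution* on $[t_0,T]$ is a solution of (3.2)–(3.3) with $u(T)=\Psi$, $u-\bar\psi\in C_b^\infty$ and $\inf w>0$.

**Lemma 3.2** *Assume (A1), and let $u$ be a regular solution. Its feedback is optimal for the utility $g$. The value function $v(t,p)$ is smooth, satisfies $v_\xi=e^{\xi+u}$, and solves (3.1) in the variable $x=e^\xi$.*

**Proof.** The feedback is $C_b^\infty$ by Lemma 3.1. Let $X=e^\xi$ be the corresponding wealth and let $H_s=\exp u^{I_s}(s,\xi_s,Y_s)$. By (3.2),
$$dH/H_-=Z\cdot dB+\sum_j(\hat h_j/h_j-1)(dN^j-h_jds).$$
By (3.3), $HX'$ is a local martingale for every admissible wealth $X'$. Both $H$ and $HX$ are martingales, since their coefficients are bounded. If $X'_t=x'$, concavity gives
$$\mathbb E\,g(\log X'_T,Y_T)-\mathbb E\,g(\xi_T,Y_T)\le\mathbb E[H_T(X'_T-X_T)]\le H_t(x'-x).$$
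This proves optimality and identifies the marginal value as $e^u$.

Conditioning on the first default, as in [7], expresses $v^I$ by a Feynman–Kac formula with killing rate $\sum_jh_j$ and source $\sum_jh_jv^j$. The diffusion has $C_b^\infty$ coefficients, and the data and their derivatives grow at most exponentially. By backward induction on $I$, $v$ is smooth and solves the linear Kolmogorov equation. No ellipticity is needed for this [11, Ch. 2]. Finally, (3.3) says that $\pi$ attains the supremum in (3.1). □

Following [9], define $d\tilde{\mathbb P}/d\mathbb P=H_TX_T/(H_tx)$. Under $\tilde{\mathbb P}$, $B$ has drift $Z+\alpha$ and $N^j$ has intensity $\tilde h_j$. Put $\tilde{\mathcal L}=\mathcal L+(Z+\alpha)\cdot\nabla$. From (3.2)–(3.3),
$$\tilde{\mathcal L}u=\tfrac12|Z|^2-\pi\cdot\mu+\sum_j(h_j-\tilde h_j),\qquad\tilde{\mathcal L}\xi=\tfrac12|\alpha|^2+\sum_j(\hat h_j-\tilde h_j).\tag{3.5}$$
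Since $|\bar\psi''|\le c_1/2$, the function $\varphi=u-\bar\psi(\xi)$ satisfies
$$\tilde{\mathcal L}\varphi\ge c\,(|Z|^2+|\pi|^2)-C-C\sum_j\tilde h_j.\tag{3.6}$$

## 4 Solution of the marginal system

### 4.1 Propagation of smoothness

In this subsection only (A1) is assumed. Call a family of markets and smooth data *bounded* if:

* the dimensions, the $\gamma_j$, $\kappa$, $c_0$ and $\bar\psi$ are fixed;
* the horizons are bounded;
* the functions in (A1) and $\Psi-\bar\psi$ range over bounded subsets of $C_b^\infty$.

**Theorem 4.1** *Under (A1), every smooth datum admits a regular solution on $[0,T]$. Over a bounded family, regular solutions have $1/w$, $u-\bar\psi$ and each derivative of $u-\bar\psi$ uniformly bounded.*

We first prove the bounds for a regular solution on an arbitrary interval $[t_0,T]$. Constants depend only on the bounded family.

Fix a starting point and a direction $e=(e_0,e_1)\in\mathbb R\times\mathbb R^{d'}$, and let $\pi$ be the optimal *process*. A dot denotes differentiation with respect to the initial factor in direction $e_1$, with this process and the initial wealth frozen. Put
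$$G=L\,g_\xi(\xi_T,Y_T)=v_\xi\frac{d\tilde{\mathbb P}}{d\mathbb P^0},\qquad\rho=-\Psi_\xi(\xi_T,Y_T),$$
and, for predictable $k$,
$$\Lambda(k)=\int_t^Tk\cdot(\mu-\sigma\alpha)\,ds+\int_t^T\sigma^\top k\cdot dB-\sum_j\int_t^T\tilde\gamma_j\cdot k\,dN^j .$$
Write $[\Lambda(k)]$ for its quadratic variation. For bounded $k$, (3.3) shows that $\Lambda(k)$ is the terminal value of a $\tilde{\mathbb P}$-martingale. Therefore
$$\tilde{\mathbb E}\Lambda(k)=0,\qquad\tilde{\mathbb E}\Lambda(k)^2=\tilde{\mathbb E}[\Lambda(k)]\ge\kappa\,\tilde{\mathbb E}\int_t^T|k|^2ds.\tag{4.1}$$

The next lemma is a version of the second-order expansions in [9, 15].

**Lemma 4.1** *We have $D^2v[e,e]=\mathbb E^0[e_0^2G+(Lg)^{\cdot\cdot}]+\sup_k\mathcal Q_e(k)$, where $k$ runs over bounded predictable processes and*
$$\mathcal Q_e(k)=\mathbb E^0\big[-G\rho\,(e_0+\Lambda(k))^2+2\dot G\,(e_0+\Lambda(k))+2G\dot\Lambda(k)\big].$$

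**Proof.** Use $\pi+\varepsilon k$ from $p+\varepsilon e$. The expected utility is at most $v(t,p+\varepsilon e)$, with equality at $\varepsilon=0$. The first two variations of $\xi_T$ in the control are $\Lambda(k)$ and $-[\Lambda(k)]$, and $g_{\xi\xi}=(1-\rho)g_\xi$. By (4.1), the second derivative of the expected utility at $0$ is $\mathbb E^0[e_0^2G+(Lg)^{\cdot\cdot}]+\mathcal Q_e(k)$. This proves "$\ge$".

Since the feedback is $C_b^\infty$, the optimal process from $p+\varepsilon e$ has an expansion $\pi+\varepsilon k'+\frac12\varepsilon^2k''+o(\varepsilon^2)$, uniformly in time in every $L^r$. The contribution of $k''$ is $\mathbb E^0[G\Lambda(k'')]=0$. Thus equality holds at $k'$, which we approximate by truncation. □

**Lemma 4.2** *We have $|u-\bar\psi|\le C$, $c_0\le w\le C$ and $|q|\le C$. The first bound depends on the datum only through $\sup|\Psi-\bar\psi|$.*

**Proof.** (1) By (2.1), $\mathbb P(X_T\le Kx)\ge\frac12$ for a fixed $K$. Hence $H_t=\mathbb EH_T\ge ce^{\bar\psi(\xi)}$. Splitting according to whether $X_T\le x/2$ gives
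$$xH_t=\mathbb E[X_TH_T]\le\tfrac12xH_t+Cxe^{\bar\psi(\xi)}\,\mathbb E(X_T/x)^{1-c_1}.$$
With (2.1), this proves the first bound.

(2) Since $v_{\xi\xi}=(1-w)v_\xi$, Lemma 4.1 gives $w=\inf_k\tilde{\mathbb E}[\rho(1+\Lambda(k))^2]$. By (4.1), $c_0\le w\le\sup|\Psi_\xi|$.

(3) Along the optimal path, $\varphi$ is bounded and jumps at most $n$ times. Also $\tilde{\mathbb E}[\int_\tau^T\sum_j\tilde h_jds\,|\,\mathcal G_\tau]\le n$ for every stopping time $\tau$. So (3.6) yields
$$\tilde{\mathbb E}\Big[\int_\tau^T(|Z|^2+|\pi|^2)\,ds\,\Big|\,\mathcal G_\tau\Big]\le C.$$
By Khasminskii's lemma, $\int_t^T(|Z|^2+|\pi|^2)ds$ has a uniformly bounded exponential moment.

Take $|e_1|=1$. The process $\dot Y$ solves a linear equation. For each $r\ge2$ and a suitable $C_r$, the process $|\dot Y_s|^r\exp(-C_r\int_t^s(1+|Z|+|\pi|))$ is a $\tilde{\mathbb P}$-supermartingale. The maximal inequality and Hölder's inequality then bound all $\tilde{\mathbb P}$-moments of $\sup|\dot Y|$. Now
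$$\dot G/G=\dot L/L+(1-\rho)\dot\xi_T+\Psi_y\cdot\dot Y_T,\qquad|\dot L/L|\le C\sup|\dot Y|,$$
$$\dot\xi_T=\int_t^T(\pi\cdot\dot\mu-\alpha\cdot\dot\sigma^\top\pi)\,ds+\int_t^T\dot\sigma^\top\pi\cdot dB.$$
Thus $\dot G/G$ is bounded in $L^2(\tilde{\mathbb P})$. Similarly,
$$|\tilde{\mathbb E}\dot\Lambda(k)|=\Big|\tilde{\mathbb E}\int_t^Tk\cdot\big(\dot\mu-(\sigma\sigma^\top)^{\cdot}\pi+\dot\sigma(Z+\alpha)\big)ds\Big|\le C\Big(\tilde{\mathbb E}\int_t^T|k|^2ds\Big)^{1/2}.$$
For $|e_0|\le1$ it follows that
$$\mathcal Q_e(0)\ge-Cv_\xi,\qquad\mathcal Q_e(k)\le v_\xi\big(C-c\,\tilde{\mathbb E}[\Lambda(k)]\big).\tag{4.2}$$
By polarization,
$$4v_\xi\,q\cdot e_1=\sup\mathcal Q_{(1,e_1)}-\sup\mathcal Q_{(-1,e_1)},\tag{4.3}$$
so $q$ is bounded. □

By Lemma 3.1, all the optimal processes now lie in one class $\mathcal K$, defined by $|\pi|\le C$ and $1-\pi\cdot\gamma_j\ge1/C$.

**Lemma 4.3** *$Du$ has a modulus of continuity in $(t,p)$ depending only on the bounded family.*

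**Proof.** Otherwise there are problems and pairs of points, at distance tending to zero, at which the values of $Du$ stay apart. Translate each point to the origin, subtract from $\Psi$ the value of $\bar\psi$ at that point, and renormalize $g$. These operations do not change $Du$. By the Arzelà–Ascoli theorem, the two translated sequences of data converge along a subsequence to the same limit, locally in $C^\infty$.

Interlace the two sequences. It suffices to show that $Du_\nu(0,0)$ converges whenever the data converge in this way and the horizons $T_\nu$ tend to some $T_\infty$. We realize all problems under the same $\mathbb P^0$, and extend the optimal processes $\pi_\nu$ by zero after $T_\nu$.

(1) *The controls converge.* Let $\mathcal J_\nu$ be the expected utility in problem $\nu$. Over $\mathcal K$, wealth and its reciprocal have bounded moments of all orders, as do $G_\nu$ and $1/G_\nu$. Stability of SDEs gives $\mathcal J_\nu-\mathcal J_{\nu'}\to0$ uniformly on $\mathcal K$. Hence $\mathcal J_\nu(\pi_\nu)-\mathcal J_\nu(\pi_{\nu'})\to0$ as $\nu,\nu'\to\infty$.

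In problem $\nu$, let $z$ be the terminal wealth of $\pi_{\nu'}$ divided by that of $\pi_\nu$. Since $-\Psi_\xi\ge c_0$ and $\tilde{\mathbb E}_\nu z\le1$,
$$\mathcal J_\nu(\pi_\nu)-\mathcal J_\nu(\pi_{\nu'})\ge\mathbb E^0\Big[G_\nu\int_1^z(1-s^{-c_0})\,ds\Big].$$
So $z\to1$ in probability, and $\tilde{\mathbb E}_\nu\log z\to0$. With $k=\pi_{\nu'}-\pi_\nu$, we have
$$\log z\le\Lambda_\nu(k)-\tfrac12\int_0^{T_\nu}|\sigma_\nu^\top k|^2ds.$$
By (4.1) and the moment bounds, $(\pi_\nu)$ is Cauchy in $L^2(ds\otimes d\mathbb P^0)$. It also converges in probability at the default times, whose intensities are bounded.

(2) *The quadratic problems converge.* By step (1), $G_\nu,1/G_\nu,\dot G_\nu,\rho_\nu$ converge in every $L^r(\mathbb P^0)$. On a fixed interval containing all horizons, let $\mathcal H$ be the reflexive space of predictable processes with norm $\|(\int|k|^2ds)^{1/2}\|_{L^{7/4}}$. Define $\Lambda_\nu,\dot\Lambda_\nu$ by integration over this whole interval, and restrict $\mathcal Q_\nu$ to processes vanishing after $T_\nu$.

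We have $\mathbb E^0\int|k|^{7/4}dN^j\le\mathbb E^0\int|k|^{7/4}ds$. With the Burkholder and Hölder inequalities, this shows that $\Lambda_\nu$ and $\dot\Lambda_\nu$ converge in operator norm from $\mathcal H$ to $L^{3/2}$. Denote limits by dropping $\nu$. Testing with $k1_{[0,T_\nu]}$ gives $\liminf_\nu\sup\mathcal Q_\nu\ge\sup\mathcal Q$, the last supremum being over bounded $k$ vanishing after $T_\infty$.

Conversely, let $k_\nu$ be $1/\nu$-maximizers. By (4.2), $\mathbb E^0[G_\nu[\Lambda_\nu(k_\nu)]]$ is bounded. By Hölder's inequality, $k_\nu$ is then bounded in $\mathcal H$. Along a subsequence realizing the upper limit, let $k$ be a weak limit. It vanishes after $T_\infty$.

The linear terms of $\mathcal Q_\nu(k_\nu)$ converge. The variables $\sqrt{G_\nu\rho_\nu}\,(e_0+\Lambda_\nu(k_\nu))$ are bounded in $L^2$ and converge weakly to $\sqrt{G\rho}\,(e_0+\Lambda(k))$. Weak lower semicontinuity gives $\limsup\mathcal Q_\nu(k_\nu)\le\mathcal Q(k)$, and likewise $\mathbb E^0[G[\Lambda(k)]]<\infty$.

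The isometry in (4.1) passes to the limit for bounded integrands. With $k^N=k1_{|k|\le N}$, Fatou's lemma therefore gives
$$\mathbb E^0[G\Lambda(k-k^N)^2]\le\mathbb E^0\big[G[\Lambda(k-k^N)]\big]\to0 .$$
Thus $\mathcal Q(k)=\lim_N\mathcal Q(k^N)\le\sup\mathcal Q$, and $\sup\mathcal Q_\nu$ converges.

Finally, $v_\xi=\mathbb E^0G_\nu$ has a positive limit. Lemma 4.1 and (4.3) show that $w_\nu$ and $q_\nu$ converge at the origin. □

**Lemma 4.4** *Every derivative of $u-\bar\psi$ is uniformly bounded.*

**Proof.** By induction, assume this in all later states. Call a smooth function of $(t,p,u)$ and of those derivatives of $u$ already bounded *tame* if it and its derivatives are uniformly bounded on the relevant range. Write $Q=Du$ and $R=1+|\nabla Q|$.

(1) *Structure.* For any spatial derivative $\partial$, differentiating (3.3) gives
$$M\partial\pi=\sigma\nabla\partial u+\partial\mu+(\partial\sigma)Z+\sigma\big(\partial a^\top q-w\,\partial\sigma^\top\pi\big)-\sum_j\hat h_j\gamma_j\big(\partial\log h_j+(\partial u)^j-\partial u\big).\tag{4.4}$$
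So $DA_i$ and $D\beta$ are affine in $\nabla Q$ with tame coefficients. No other second derivatives occur. We also have
$$\partial\nabla_iF=\nabla_i\partial F+\partial A_i\cdot DF,\qquad\partial\mathcal LF=\mathcal L\partial F+\sum_i\partial A_i\cdot\nabla_iDF+\partial\beta\cdot DF.\tag{4.5}$$
Differentiating (3.2) shows that $\mathcal LQ$ is a polynomial of degree at most two in $\nabla Q$, with tame coefficients. Differentiating once more, we obtain
$$|\mathcal LQ|\le CR^2,\qquad|\mathcal LDQ|\le CR\,|\nabla DQ|+CR^2(1+|DQ|).$$
Therefore $\Theta=1+|DQ|^2$ satisfies
$$\mathcal L\Theta\ge\tfrac12|\nabla DQ|^2-W\Theta,\qquad W=C_1R^2.\tag{4.6}$$
Since $|\nabla\Theta|\le2\sqrt\Theta\,|\nabla DQ|$, for any smooth $E$ and $K>0$ we get
$$\mathcal L(\Theta e^{KE})\ge\Theta e^{KE}\big(K\mathcal LE-2K^2|\nabla E|^2-W\big).\tag{4.7}$$

(2) *Second derivatives.* By Lemma 4.3, mollification gives $\bar Q$ with $|Q-\bar Q|\le\varepsilon$ and with derivatives up to order two bounded by $C_\varepsilon$. For $E=|Q-\bar Q|^2$ and small $\varepsilon$,
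$$\mathcal LE\ge R^2/8-C_\varepsilon,\qquad|\nabla E|^2\le8\varepsilon^2R^2+C_\varepsilon.$$
Take $K=8(C_1+1)$ and also $\varepsilon\le1/(4K)$. The bracket in (4.7) is then bounded below. The weak maximum principle bounds $\Theta$ in terms of its terminal values.

(3) *Higher derivatives.* Now take $Q=(Du,\dots,D^Nu)$ with $N\ge2$, and define $R,\Theta$ accordingly. Suppose that $Q$ is bounded and that $\mathcal LQ$ is affine in $\nabla Q$ with tame coefficients. This holds for $N=2$, and $DA_i,D\beta$ are now tame. By (4.5),
$$|\mathcal LDQ|\le C|\nabla DQ|+CR(1+|DQ|),$$
so (4.6) holds with $W=CR$. For $E=|Q|^2$ we have $\mathcal LE\ge R^2/4-C$ and $|\nabla E|\le CR$. With $K$ small, the bracket in (4.7) is again bounded below, and $DQ$ is bounded. Then $\nabla Q$ is tame, which gives the induction hypothesis for $N+1$.

Time derivatives are controlled by the equation. □

**Proof of Theorem 4.1.** Only existence remains. Add to $Y$ an independent Brownian motion multiplied by $\varepsilon$. Add also a stock with return $\varepsilon\,ds+dB'$ and no jumps, where $B'$ is another independent Brownian motion. For $\varepsilon\in[0,1]$, these markets form a bounded family. By (3.3), the proportion held in the new stock is $\varepsilon/w$. So (3.2) is uniformly parabolic when $\varepsilon>0$.

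Proceed by backward induction on the state. We use short-time existence for uniformly parabolic equations on the whole space, obtained from Schauder estimates and a contraction [14, Ch. 8]: with smooth coefficients, $C_b^\infty$ data give a $C_b^\infty$ solution for a time controlled by their $C_b^3$ norm. Apply this to $u-\bar\psi$ in the region $w>c_0/2$. Lemmas 4.2 and 4.4 allow continuation by steps of fixed length down to $t=0$.

The bounds do not depend on $\varepsilon$. A subsequential limit as $\varepsilon\to0$ is the required solution. □

### 4.2 Regularization near the horizon

We now assume (A1)–(A3) and (U). Let $\psi^{(\nu)}$ be the mollification of $\psi$ at scale $1/\nu$, and put
$$\psi_\nu=(1-1/\nu)\,\psi^{(\nu)}+\bar\psi/\nu .$$
These are smooth data with a common modulus of continuity, converging uniformly to $\psi$. Their slopes need not be uniformly bounded above or away from zero.

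Let $U_\nu,V_\nu$ be the associated utilities and values, and let $u=u_\nu$ be the regular solutions. Write
$$\theta=T-t\le1,\qquad\ell=\log w .$$
Constants are independent of $\nu$. So is the notation $\epsilon(\theta)$, which stands for a function tending to zero with $\theta$.

**Theorem 4.2** *There is $\theta_0>0$ such that, for all $\nu$, all states and $0<\theta\le\theta_0$,*
$$|u-\psi_\nu|+|q|\le\epsilon(\theta),\qquad e^{-C/\theta}\le w\le e^{\epsilon(\theta)/\theta},\qquad\frac{c}{1+w}\le|\pi|\le\frac C{\sqrt\theta}.$$

We need two lemmas.

**Lemma 4.5** *We have $U_\nu\le V_\nu\le U_\nu+C\sqrt\theta\,xU_\nu'$, and $|u-\psi_\nu|\le\epsilon(\theta)$.*

**Proof.** The lower bound comes from $\pi=0$. For the upper bound, put $z=U'_\nu(x)$ and define $x'$ by $U_\nu'(x')=zH^0_T$. Then $x'\le Cx(1+(H_T^0)^{-1/c_1})$. By concavity,
$$U_\nu(X_T)-U_\nu(x)-zH_T^0(X_T-x)\le U_\nu(x')-U_\nu(x)-zH^0_T(x'-x)\le z(1-H_T^0)(x'-x).$$
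Take expectations, using $\mathbb E[H^0_T(X_T-x)]\le0$ and $\|1-H_T^0\|_{L^2}\le C\sqrt\theta$. This gives the upper bound.

For small $\theta$, put $\eta=\theta^{1/4}$. Comparing the slope of the concave function $V_\nu$ with its chords gives
$$U_\nu'(x+\eta x)-C\eta U'_\nu(x)\le\partial_xV_\nu\le U_\nu'(x-\eta x)+C\eta U_\nu'(x).$$
The common modulus of continuity of the $\psi_\nu$ gives the last assertion. □

Put $\zeta=\pi_\xi$ and $\mathcal L^*=\tilde{\mathcal L}+\sigma^\top\zeta\cdot\nabla$.

**Lemma 4.6** *With $\omega_j=w^j(1-\tilde\gamma_j\cdot\zeta)-w$, we have*
$$w\sigma\sigma^\top\zeta+\sigma\nabla w=\sum_j\hat h_j\gamma_j\omega_j,\qquad\mathcal L^*w=-\sum_j\tilde h_j(\omega_j+w\,\tilde\gamma_j\cdot\zeta).\tag{4.8}$$
*Consequently $\tilde{\mathcal L}w=-\min_k\mathcal R(k)=-\mathcal R(\zeta)$, where*
$$\mathcal R(k)=w|\sigma^\top k|^2+2\sigma^\top k\cdot\nabla w+\sum_j\tilde h_j\big[w^j(1-\tilde\gamma_j\cdot k)^2-w+2w\,\tilde\gamma_j\cdot k\big].\tag{4.9}$$
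*At times when $|q|\le1$ in all states,*
$$\mathcal L^*|q|^2\ge-C(1+|\pi|+\Gamma),\qquad\text{where }\ \Gamma=|\zeta|+|\pi|\,|\nabla w|.\tag{4.10}$$

**Proof.** For $\partial=\partial_\xi$, (4.4) reads
$$M\zeta=-\sigma\nabla w+\sum_j\hat h_j\gamma_j(w^j-w),\tag{4.11}$$
which is the first identity in (4.8). Differentiating (3.2) in $\xi$ and using (3.3) gives
$$\mathcal Lw+(Z+\sigma^\top\zeta)\cdot\nabla w-w\,\zeta\cdot\sigma\alpha+\sum_j\hat h_j(\omega_j+w\,\gamma_j\cdot\zeta)=0 .$$
Adding the scalar product of the first identity with $\pi$ gives the second.

The first identity is also the stationarity condition for the convex function $\mathcal R$. Its scalar product with $\zeta$ gives
$$\mathcal R(\zeta)=\sigma^\top\zeta\cdot\nabla w+\sum_j\tilde h_j(\omega_j+w\tilde\gamma_j\cdot\zeta)=-\tilde{\mathcal L}w.$$

Now let $\partial$ be a derivative in $y$. In the differentiated equation (3.2), the coefficient of $\partial\pi$ is
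$$-\sigma\nabla w-w(\mu-\sigma\alpha+\sigma Z)+\sum_j\hat h_jw^j\tilde\gamma_j=M(\zeta+\pi),$$
by (3.3) and (4.11). The bounds (3.4) hold uniformly in $\nu$, by the first bound of Lemma 4.2. Hence (4.4) gives $M\partial\pi=\sigma\nabla\partial u+O(1)$. As $M$ is symmetric, the terms containing $\partial\pi$ sum to
$$(\sigma^\top\zeta+\alpha)\cdot\nabla\partial u+O(|\zeta|+|\pi|).$$
The other terms are
$$\mathcal L\partial u+Z\cdot\nabla\partial u-\partial\sigma^\top\pi\cdot\nabla w+\sum_i\partial a_i\cdot\nabla_iq+O(1+|\pi|),$$
again by (3.4). Thus $|\mathcal L^*q|\le C(1+|\pi|+\Gamma+|\nabla q|)$. Since $\mathcal L^*|q|^2=2q\cdot\mathcal L^*q+|\nabla q|^2$, we obtain (4.10). □

We use the weak maximum principle in the following form. Let $F$ be $C_b^\infty$ away from $T$ and tend uniformly to $-\infty$ as $t\uparrow T$. If $\tilde{\mathcal L}F\ge-C'|\nabla F|$ on $\{F>K\}$, then $F\le K$. Here $C'$ may depend on $\nu$ and on the distance to $T$. In checking the inequality, we may therefore substitute $\nabla F=0$ into any expression that is locally Lipschitz in $\nabla\ell$.

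**Proof of Theorem 4.2.** By (A3), $|\lambda|\ge\lambda_0$ for some $\lambda_0>0$. Fix $\delta\in(0,1]$ such that $|q|\le\delta$ implies
$$|\sigma a^\top q|\le\kappa/2,\qquad|a^\top q|\le\lambda_0/2 .$$
Since $q(T)=0$, we have $|q|\le\delta$ in all states on some interval $\theta\le\theta_1$. In steps (1)–(3) we work on any such interval. No constant will depend on $\theta_1$.

**(1) Upper bound on the portfolio.** Consider a state of type (a). By (3.3), $w\sigma\sigma^\top\pi$ has norm at least $\kappa/2$. With (3.4), this gives $c\le w|\pi|\le C$.

In (4.9), discard the nonnegative terms containing $w^j$. The vectors $\tilde h_j\tilde\gamma_j=\hat h_j\gamma_j$ are bounded, and $\tilde h_j\le C(1+|\pi|)$. Therefore
$$\tilde{\mathcal L}\ell\le C(1+|\pi|+|\nabla\ell|^2).$$
By (3.4) and (3.6), $\tilde{\mathcal L}\varphi\ge c|\pi|^2-C$ and $|\nabla\varphi|\le C(1+|\pi|)$. Let $F=-\ell+\varepsilon\varphi+\frac12\log\theta$. Substituting $\nabla\ell=\varepsilon\nabla\varphi$ gives
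$$\tilde{\mathcal L}F\ge(c\varepsilon-C\varepsilon^2)|\pi|^2-C(1+|\pi|)-\frac1{2\theta}.$$
Fix $\varepsilon$ small. On $\{F>K\}$ we have $|\pi|\ge c/w\ge c'e^K\theta^{-1/2}$, so the right side is positive for large $K$. Hence
$$w\ge c\sqrt\theta,\qquad|\pi|\le C/\sqrt\theta\qquad\text{in states of type (a)}.\tag{4.12}$$

Consider next a state of type (b). We have $\pi<1/\gamma_j$. If $\pi<0$, then (3.3) gives $\hat h_j\gamma_j\ge\kappa/2$, whereas $\hat h_j\le C(1-\pi\gamma_j)^{-c_1}$. So $\pi$ is bounded, and $\hat h_j,\tilde h_j,\tilde\gamma_j$ lie between positive constants.

The next state is of type (a), so $M\ge c(w+w^j)\ge c'(w+\sqrt\theta)$. From (4.11) and (4.8),
$$|\zeta|\le C\Big(1+\frac{|\nabla w|}{w+\sqrt\theta}\Big),\qquad|\mathcal L^*w|\le C(w|\zeta|+|\nabla w|)\qquad\text{in states of type (b)}.\tag{4.13}$$

**(2) Upper bound on risk aversion.** We claim that
$$\theta\,\ell^+\le\epsilon(\theta).\tag{4.14}$$
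Assume this in all later states, and fix $\eta\in(0,1)$. Choose a mollification $\chi$ of $\psi_\nu$ with $|\chi-\psi_\nu|\le\eta/2$ and $|\chi'|+|\chi''|\le C_\eta$. By Lemma 4.5, the function $f=u-\chi(\xi)+2\eta$ takes values in $[\eta,3\eta]$ for small $\theta$. Put
$$F=\ell-Kf^2/\theta,\qquad K=2/\lambda_0^2 .$$

Work on $\{F>0\}$. Below, $o(1)$ refers to $\theta\to0$ with $\eta$ fixed, uniformly in $\nu$. On this set $w\ge e^{K\eta^2/\theta}$. Hence $\pi=o(1)$ by (3.4), and $w^j/w=o(1)$ by the induction hypothesis. Lemma 4.5 and uniform continuity give $\hat h_j=h_j+o(1)$.

Let $\Pi$ be the orthogonal projection onto the range of $\sigma^\top$. By (3.3) and (3.5),
$$\Pi\nabla f=-\lambda+o(1),\qquad|\Pi^\perp\nabla f|=|\Pi^\perp a^\top q|\le\lambda_0/2,\qquad|\tilde{\mathcal L}f|\le C+o(1).$$
Testing (4.9) with $\sigma^\top k=-\Pi\nabla\ell$ gives
$$\tilde{\mathcal L}\ell\ge\tfrac12|\Pi\nabla\ell|^2-\tfrac12|\Pi^\perp\nabla\ell|^2-o(1)|\nabla\ell|^2-C(1+|\nabla\ell|).$$
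Substitute $\nabla\ell=2Kf\nabla f/\theta$. For $\theta$ small in terms of $\eta$,
$$\tilde{\mathcal L}F\ge(K^2\lambda_0^2-K)\frac{f^2}{\theta^2}-\frac C\theta\ge\frac{K\eta^2}{\theta^2}-\frac C\theta>0 .$$
Thus $\theta\ell\le9K\eta^2$ for such $\theta$. Since $\eta$ is arbitrary, (4.14) follows.

**(3) The hedging term is small.** Put $\bar\ell=\ell$ in states of type (a), and $\bar\ell=\log(w+\sqrt\theta)$ in states of type (b). In both cases $\frac12\log\theta-C\le\bar\ell\le\ell^++1$. We claim the entropy inequality
$$\mathcal L^*\bar\ell\le-c\,\Gamma^2+C\theta^{-1/2}.\tag{4.15}$$

For type (a), (4.9) gives
$$\mathcal L^*\ell=-\frac{\mathcal R(\zeta)}w+\sigma^\top\zeta\cdot\nabla\ell-\tfrac12|\nabla\ell|^2\le-\tfrac12|\sigma^\top\zeta|^2-\tfrac12|\sigma^\top\zeta+\nabla\ell|^2+C(1+|\pi|+|\zeta|).$$
Since $|\pi||\nabla w|\le C|\nabla\ell|$, the claim follows from (4.12). For type (b), (4.13) gives
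$$\Gamma\le C(1+|\nabla\bar\ell|),\qquad\mathcal L^*\bar\ell\le C(1+|\nabla\bar\ell|)-\tfrac12|\nabla\bar\ell|^2,$$
and the claim follows again.

Let $\mathbb E^*$ refer to the diffusion with generator $\mathcal L^*$, in the fixed state, started at $(t,p)$. Its coefficients are $C_b^\infty$ for each $\nu$. Apply Itô's formula to $\sqrt{T-s}\;\bar\ell$. From (4.15) and the bounds on $\bar\ell$,
$$\mathbb E^*\int_t^T\sqrt{T-s}\;\Gamma^2ds\le C\sqrt\theta\,\big(1+|\log\theta|+\ell^+(t,p)\big).$$
Now use (4.10), $q(T)=0$, step (1) and the Cauchy–Schwarz inequality:
$$|q(t,p)|^2\le C\sqrt\theta+C\,\mathbb E^*\int_t^T\Gamma\,ds\le C\sqrt{\theta\,\big(1+|\log\theta|+\ell^+(t,p)\big)} .$$
By (4.14), $|q|\le\epsilon(\theta)$.

Choose $\theta_0$ so that this bound is at most $\delta/2$ on $(0,\theta_0]$. For each $\nu$, the function $\max_I\sup_p|q^I|$ is continuous in time. It therefore cannot reach $\delta$ while $\theta\le\theta_0$. All the estimates above hold on this whole interval.

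**(4) Lower bounds.** By (3.3) and Remark 2.1,
$$\Big|w\sigma\sigma^\top\pi+\sum_j(\hat h_j-h_j)\gamma_j\Big|\ge\kappa/2 .$$
After reducing $\theta_0$, Lemma 4.5 shows that the sum has norm at most $\kappa/4$ whenever $|\pi|$ is below a fixed small constant. Hence $|\pi|\ge c/(1+w)$.

It remains to bound $w$ below in a state of type (b). Add a constant to $\varphi$ to obtain a function $f$ with values in $[1,C]$, and put $F=-\ell-Kf/\theta$. On $\{F>0\}$ we have $w\le e^{-K/\theta}$, so $w/\sqrt\theta$ is uniformly small for large $K$. By (4.13),
$$\tilde{\mathcal L}\ell=\frac{\mathcal L^*w}w-\sigma^\top\zeta\cdot\nabla\ell-\tfrac12|\nabla\ell|^2\le C-\tfrac14|\nabla\ell|^2 .$$
On the same set, (A2) and the lower bound on $|\pi|$ give
$$|\nabla f|=|(-\bar\psi'-w)\sigma^\top\pi+a^\top q|\ge c.$$
Also, $\tilde{\mathcal L}f$ is bounded by (3.5). Substituting $\nabla\ell=-K\nabla f/\theta$ gives $\tilde{\mathcal L}F\ge(cK^2-CK)\theta^{-2}-C$, which is positive for large $K$. Thus $w\ge e^{-C/\theta}$. □

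### 4.3 The value function and the optimal strategy

We use the interior gradient estimate of [12, Ch. VI, Theorem 1.1]. Consider a smooth solution, with bounded gradient, of a uniformly parabolic equation
$$u_t+\mathrm{tr}\big(\mathsf A(t,p,u,Du)D^2u\big)+\mathsf f(t,p,u,Du)=0.$$
If $\mathsf A$, its first derivatives in $(p,u,Du)$, and $\mathsf f$ are bounded, then $Du$ satisfies an interior Hölder estimate depending only on these bounds and the ellipticity constant.

**Proof of Theorem 3.1.** (1) Fix $\theta'\in(0,\theta_0)$. On $[T-\theta_0,T-\theta']$, Theorem 4.2 bounds $Du_\nu$, $1/w_\nu$ and $1/|\pi_\nu|$. By (A2),
$$\sum_i(A_i\cdot z)^2\ge\kappa\,(|\pi_\nu|^2z_0^2+|z_1|^2),\qquad z=(z_0,z_1).$$
So (3.2) is uniformly parabolic there, independently of $\nu$. Apply the estimate just quoted, then interior Schauder estimates, by backward induction on the state. Since $\theta'$ is arbitrary, all derivatives of $u_\nu-\bar\psi$ are uniformly bounded on $[T-\theta_0,T']$ for every $T'<T$.

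In particular, the data $u_\nu(T-\theta_0,\cdot)$ form a bounded family. Theorem 4.1, with horizon $T-\theta_0$, extends the bounds to $[0,T']$.

(2) Normalize $U(1)=U_\nu(1)=0$ and put $\varepsilon_\nu=\sup|\psi_\nu-\psi|$. Then
$$e^{\varepsilon_\nu}U-2\sinh(\varepsilon_\nu)U^+\le U_\nu\le e^{-\varepsilon_\nu}U+2\sinh(\varepsilon_\nu)U^+ .$$
As $U^+(x)\le Cx^{1-c_1}$, (2.1) implies that $V_\nu\to V$ locally uniformly. By step (1), $u_\nu\to\log V_x$ locally in $C^\infty$ before $T$, and the feedbacks converge likewise.

At $x=1$, (3.1) is a linear uniformly parabolic equation in $(t,y)$ for $V_\nu^I$. Its source involves only $u_\nu$, its derivatives, the feedback and later value functions. Induction and Schauder estimates give $V_\nu\to V$ locally in $C^\infty$. Assertions 1–3 now follow from Lemmas 3.2 and 4.5, Theorem 4.2 and step (1).

(3) By assertion 2, the closed-loop equation has a unique strong solution $\hat X$ on $[t,T)$. Both $H^0\hat X$ and $V_x^{I_s}(s,\hat X_s,Y_s)$ are positive local martingales there, so they have finite limits at $T$. The first fact shows that $\hat X_T$ exists. The second, together with $V_x\ge ce^{\bar\psi(\log x)}$, shows that $\hat X_T>0$.

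Thus $H^0\hat X$ is pathwise bounded away from zero and has finite quadratic variation. It follows that $\int_t^T|\sigma^\top\hat\pi-\lambda|^2ds<\infty$, so $\hat\pi$ is admissible.

By (3.1), $V^{I_s}(s,\hat X_s,Y_s)$ is a martingale on each $[t,T']$, where $\hat\pi$ is bounded. It converges to $U(\hat X_T)$. It is bounded above by $C(1+\hat X_s^{1-c_1})$, which is uniformly integrable by (2.1). Fatou's lemma gives $V^I(t,x,y)\le\mathbb E[U(\hat X_T)]$, proving optimality. □

### 4.4 Examples

**Example 4.1 (No default).** Take one stock and one factor, with $C_b^\infty$ coefficients, volatilities bounded away from zero and constant correlation in $(-1,1)$. If the Sharpe ratio is bounded away from zero, (A1)–(A3) hold. Under these conditions, Theorem 3.1 answers the regularity question of [18] for every utility satisfying (U).

For instance, let $-\psi$ be the Cantor function, extended by $\psi(\xi+1)=\psi(\xi)-1$. Then $U''=0$ almost everywhere. Yet $V$ is $C^\infty$, with $V_{xx}<0$ everywhere, at each $t<T$.

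**Example 4.2 (One stock and one counterparty).** Take $m=n=1$ and a loss $\gamma\in(0,1)$, as in [7]. Let drift, volatility and intensity depend on an unhedgeable factor, subject to (A1)–(A2). Theorem 3.1 applies if the drift is bounded below by a positive constant in both states, and $|\mu-h\gamma|\ge\kappa$ before default. With $V^d$ the after-default value, the before-default strategy is the unique root $\pi<1/\gamma$ of
$$\mu V_x+\sigma a^\top V_{xy}+x|\sigma|^2V_{xx}\,\pi=h\gamma\,V^d_x(t,x(1-\pi\gamma),y).$$

**Remark 4.1** Some reward for risk is necessary. If $\mu=\sum_jh_j\gamma_j$ in every state, wealth is a supermartingale and $V=U$, so nothing is regularized.

**Remark 4.2** Suppose the relative risk aversion is $C_b^\infty$ in $\log x$ and bounded away from zero. Then Theorem 4.1 and Lemma 3.2 give a $C^\infty$ value function under (A1) alone. Degenerate factors are allowed in this case. Adding the factors $s\wedge\tau_j$ then lets the after-default coefficients depend on the default times, as they do in [7].

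## 5 Conclusion

In a nondegenerate factor model where risk is rewarded in the sense of (A3), the before-default and after-default problems have smooth solutions and smooth optimal feedbacks. No homogeneity, second derivative or strict concavity of the utility is needed. Smoothness is created in a layer near the horizon and survives any degeneracy at earlier times.

The theorem is Markovian and assumes bounded smooth coefficients. It does not cover utilities with kinks or with finite marginal utility at zero. For nonsmooth utilities, it also leaves open the states excluded by (A3), such as a single stock with positive drift exposed to several surviving counterparties.
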